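\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rp}{\mathbb{R}^{+}}
\newcommand{\Dom}{\mathrm{D}(A)}
\newcommand{\cDom}{\overline{\mathrm{D}(A)}}
\newcommand{\Gr}{\mathrm{Gr}(A)}
\newcommand{\var}[2]{{\updownarrow}#1{\updownarrow}_{#2}}

\title{A short proof of existence and uniqueness for the c\`adl\`ag
Skorokhod problem with a maximal monotone operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maticiuc, R\u{a}\c{s}canu, S\l omi\'nski and Topolewski proved that the problem
\[
dx_t+A(x_t)(dt)+dk^d_t\ni dm_t,\qquad x_t=\Pi(x_{t-}+\Delta m_t),\qquad x_0=m_0,
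\]
has exactly one solution. Here $A$ is a maximal monotone operator on a Hilbert
space, its domain has an interior point, $\Pi$ is a nonexpansive retraction onto
$\cDom$, and $m$ is any c\`adl\`ag function starting in $\cDom$.

We give a short proof of this theorem. It rests on the observation that the
implicit Euler scheme, suitably interpolated, is an exact solution for an input
uniformly close to $m$. The only result on monotone operators taken without proof
is Minty's theorem. Nonlinear semigroups, Yosida approximations and the theory
for continuous inputs are not used.
\end{abstract}

\noindent\textbf{AMS Classification subjects}: 34A60, 47H05, 47N20.\smallskip

\noindent\textbf{Keywords or phrases}: Skorokhod problem; maximal monotone
operators; implicit Euler scheme.

\section{Introduction}

Throughout, $\HH$ is a real Hilbert space and $A:\HH\rightrightarrows\HH$ is a
maximal monotone operator with domain $\Dom$ and graph $\Gr$. Given a c\`adl\`ag
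function $m$ and a generalized projection $\Pi$ on $\cDom$
(Definition~\ref{def:proj}), we consider the equation
\begin{equation}\label{eq:main}
\left\{
\begin{array}{l}
dx_t+A(x_t)(dt)+dk^d_t\ni dm_t,\quad t\ge0,\smallskip\\
x_0=m_0.
\end{array}\right.
\end{equation}
To solve it is to split $m$ as $x+k$, where $x$ stays in $\cDom$ and $k$ has
locally bounded variation. The operator $A$ governs the continuous part of $k$,
and the rule $x_t=\Pi(x_{t-}+\Delta m_t)$ governs the jumps.

For absolutely continuous $m$, this is the classical evolution equation treated
in the book of Brezis \cite{Br}. When $A$ is the normal cone of a convex set, it
is the reflection problem of Skorokhod \cite{Sk} and Tanaka \cite{Ta}. For general
$A$ with $\mathrm{Int}(\Dom)\neq\emptyset$, continuous inputs were handled by
R\u{a}\c{s}canu \cite{Ra} and, in finite dimension, by C\'epa \cite{Ce}.

The normal cone case is also an instance of the sweeping process of Moreau
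\cite{Mo77}. In that setting, inputs with jumps and unbounded variation were
studied by Krej\v{c}\'{\i} and Lauren\c{c}ot \cite{KL} and, for non-convex sets, by
Krej\v{c}\'{\i}, Monteiro and Recupero \cite{KMR}. Recupero and Santambrogio
\cite{RS} allowed prescribed nonexpansive jump rules for data of bounded variation.

The theorem for general $A$, $\Pi$ and c\`adl\`ag $m$ is due to Maticiuc,
R\u{a}\c{s}canu, S\l omi\'nski and Topolewski \cite[Theorem 25]{MRST}. It is
applied to stochastic equations in \cite{MRS}, and we know of no other proof in
this generality. In this note we prove it again, with the same assumptions and
the same notion of solution. The further results of \cite{MRST} on the $J_1$
topology and on penalization are not discussed.

Section~\ref{sec:main} contains the proof, which consists of three lemmas and a
passage to the limit. The Annexes collect the textbook facts that we use.\medskip

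We use the following notation. A \emph{partition} is a sequence of nodes
$0=t_0<t_1<\cdots$ tending to infinity, and $s'$ is the node following the node
$s$. A \emph{step function} is constant on each open interval $(s,s')$ of some
partition, with arbitrary values at the nodes. A \emph{regulated function} is a
locally uniform limit of step functions. C\`adl\`ag functions are regulated. We
write $\|x\|_T=\sup_{t\le T}|x_t|$, and $\var{k}{T}$ for the variation of $k$ on
$[0,T]$. Let $\mathcal V$ be the space of c\`adl\`ag functions $k:\Rp\to\HH$ of
locally bounded variation with $k_0=0$. For $k\in\mathcal V$,
\[
\Delta k_t=k_t-k_{t-},\qquad k^d_t=\sum_{r\le t}\Delta k_r,\qquad k^c=k-k^d .
\]
The left limit of a function at $0$ is taken to be its value at $0$, and
$\int_s^t$ is the Lebesgue--Stieltjes integral over $(s,t]$.

\subsection{Survey of the known proof and of the ideas used here}

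The proof in \cite{MRST} approximates the input, bounds the variation of $k$,
compares two solutions and passes to the limit. We keep this outline, which goes
back to \cite{Ta}. However, \cite{MRST} makes the \emph{input} $m$ a step
function, so that an evolution equation remains to be solved on each step. We make
the \emph{state} $x$ a step function and $k$ piecewise affine. Such a pair, which
we call elementary, solves the problem exactly for the sawtooth input $x+k$. Four
parts of the original argument are removed or replaced.

\begin{enumerate}
\item For step inputs, \cite{MRST} imports from the continuous theory the semigroup
generated by $A$, together with the bounded variation of its trajectories starting
in $\cDom$. An elementary pair needs only finitely many resolvent steps on each
bounded interval (Lemma~\ref{lem:dense}).

\item To compare two solutions, \cite{MRST} proves by Yosida approximation that $A$
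induces a monotone operator on paths. In our comparisons one of the pairs is always
elementary, and the required inequality is then the definition of a solution
(Lemma~\ref{lem:comp}).

\item The variation bound of \cite{MRST} is derived from an inequality between
measures for general solutions. We need the bound only for piecewise affine $k$,
where it is enough to differentiate one scalar function and estimate its jumps
(Lemma~\ref{lem:var}).

\item To identify the limit, \cite{MRST} proves a Helly--Bray theorem for the jump
parts, with thresholds tending to zero along a subsequence. We pass to the limit in
one nondecreasing function and discard its jumps afterwards.
\end{enumerate}

Several ingredients are borrowed. The functional $E$ below and its sign come from
\cite[Lemma 20]{MRST}, a version of Tanaka's estimate. Iterating the resolvent is
the method of Crandall and Liggett \cite{CL}, and pairing a piecewise constant
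interpolant with a piecewise affine one is standard (see, e.g., \cite{NSV}). For
normal cones, Moreau's scheme is known to be exact on step inputs \cite{KL,KMR}.
Proving uniqueness by comparison with a discrete scheme is an idea of B\'enilan
\cite{Be}. Bounding a length by testing against an interior ball is classical
\cite{Br,Mo78,Ta}, and is also the method of \cite{MRST}.

\section{The Skorokhod problem and its elementary solutions}\label{sec:main}

\begin{definition}\label{def:proj}
A \emph{generalized projection} on $\cDom$ is a map $\Pi:\HH\to\cDom$ that fixes
every point of $\cDom$ and satisfies $|\Pi(z)-\Pi(w)|\le|z-w|$ for all $z,w\in\HH$.
\end{definition}

We work under the following assumptions:
\begin{equation}\label{eq:ass}
\begin{array}{rl}
(i)& A\text{ is maximal monotone and }\mathrm{Int}(\Dom)\ne\emptyset,\smallskip\\
(ii)& \Pi\text{ is a generalized projection on }\cDom,\smallskip\\
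(iii)& m:\Rp\to\HH\text{ is c\`adl\`ag and }m_0\in\cDom.
\end{array}
\end{equation}

\begin{definition}[{\cite[Definition 14]{MRST}}]\label{def:sol}
A \emph{solution} of \eqref{eq:main} is a pair of c\`adl\`ag functions
$x:\Rp\to\cDom$ and $k\in\mathcal V$ such that $x+k=m$,
$x_t=\Pi(x_{t-}+\Delta m_t)$ for all $t\ge0$, and
\begin{equation}\label{eq:A}
\int_s^t\langle x_r-\alpha,\,dk^c_r-\beta\,dr\rangle\ge0,
\qquad\forall\,0\le s\le t,\quad\forall\,(\alpha,\beta)\in\Gr .
\end{equation}
\end{definition}

If $x+k=m$, then $x_{t-}+\Delta m_t=x_t+\Delta k_t$. The jump rule can therefore be
written as
\begin{equation}\label{eq:P}
x_t=\Pi(x_t+\Delta k_t),\qquad\forall\,t\ge0,
\end{equation}
and it implies $x_t\in\cDom$. Conditions \eqref{eq:A} and \eqref{eq:P} do not
mention $m$, and they make sense when $x$ is not right continuous.

\begin{definition}\label{def:adm}
Let $x$ be regulated and $k\in\mathcal V$. The \emph{input} of the pair $(x,k)$ is
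$x+k$. The pair is called
\begin{enumerate}
\item[$(i)$] \emph{admissible} if it satisfies \eqref{eq:A} and \eqref{eq:P};
\item[$(ii)$] \emph{elementary} if it satisfies \eqref{eq:P} and, on each open
interval $(s,s')$ of some partition, $k$ is affine and $(x_t,\dot k_t)$ is a
constant element of $\Gr$.
\end{enumerate}
\end{definition}

The solutions of \eqref{eq:main} are exactly the admissible pairs with input $m$,
since $x=m-k$ is then c\`adl\`ag. Every elementary pair is admissible, because
$dk^c_r=\dot k_r\,dr$ and $A$ is monotone.

For $x$ regulated and $k\in\mathcal V$, put
\begin{equation}\label{eq:E1}
E_t(x,k):=\int_0^t\langle x_r+k_r,dk_r\rangle-\frac12|k_t|^2 .
\end{equation}
By the integration by parts formula (Proposition~\ref{prop:BV}-$(j)$),
\begin{equation}\label{eq:E2}
E_t(x,k)=\int_0^t\langle x_r,dk^c_r\rangle
+\frac12\sum_{r\le t}\big(|x_r+\Delta k_r|^2-|x_r|^2\big).
\end{equation}
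The integral in \eqref{eq:E2} is continuous in $t$ and the series converges
absolutely. Thus \eqref{eq:E2} is the decomposition of $E(x,k)$ into its continuous
part and the sum of its jumps.

\begin{lemma}[Comparison]\label{lem:comp}
Let $(x,k)$ be admissible with input $f$, and let $(y,\ell)$ be elementary with
input $g$. Then $t\mapsto E_t(x-y,k-\ell)$ is nondecreasing and, for all $T\ge0$,
\begin{equation}\label{eq:comp}
\|k-\ell\|_T^2\le2\,\|f-g\|_T\,\big(\var{k}{T}+\var{\ell}{T}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $E(x-y,k-\ell)$ in the form \eqref{eq:E2}. Between consecutive nodes,
$(y,\dot\ell)$ is a fixed element $(\alpha,\beta)$ of $\Gr$, so the integral term
is nondecreasing there by \eqref{eq:A}. Being continuous, it is nondecreasing on
$\Rp$. The terms of the series are nonnegative because, by \eqref{eq:P},
\[
|x_r-y_r|=|\Pi(x_r+\Delta k_r)-\Pi(y_r+\Delta\ell_r)|
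\le|x_r-y_r+\Delta k_r-\Delta\ell_r| .
\]
This proves the first assertion. In particular $E_t\ge E_0=0$, which by
\eqref{eq:E1} reads
$|k_t-\ell_t|^2\le2\int_0^t\langle f_r-g_r,dk_r-d\ell_r\rangle$. This gives
\eqref{eq:comp}.
\end{proof}

Let $J_h=(I+hA)^{-1}$. This map is nonexpansive, and $J_hz\to z$ as
$h\searrow0$ for each $z\in\cDom$ (Subsection~\ref{sec:mono}).

\begin{lemma}[Density]\label{lem:dense}
For every $\varepsilon>0$ there is an elementary pair $(x,k)$ such that
$|x_t+k_t-m_t|\le2\varepsilon$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Since $m$ is c\`adl\`ag, there is a partition with $|m_t-m_s|\le\varepsilon$ on
each of its intervals $[s,s')$. We define $(x,k)$ on these intervals one after
another, starting from $k_{0-}=0$.

Given $k_{s-}$, let $z_0=\Pi(m_s-k_{s-})$. Choose an integer $N$ so large that
$h=(s'-s)/N$ satisfies $|J_hz_0-z_0|\le\varepsilon$, and let $z_j=J_hz_{j-1}$ for
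$1\le j\le N$. By the definition of $J_h$ and its nonexpansiveness,
\[
\Big(z_j,\frac{z_{j-1}-z_j}{h}\Big)\in\Gr\qquad\text{and}\qquad
|z_j-z_{j-1}|\le|z_1-z_0|\le\varepsilon .
\]
For $t=s+(j-1+\theta)h$ with $1\le j\le N$ and $0\le\theta<1$, set
\[
k_t=m_s-(1-\theta)z_{j-1}-\theta z_j,\qquad
x_t=\begin{cases}z_0,&t=s,\\ z_j,&t>s.\end{cases}
\]
Then $k_0=m_0-\Pi(m_0)=0$, and $(x_t,\dot k_t)=(z_j,(z_{j-1}-z_j)/h)$ for
$0<\theta<1$. Rule \eqref{eq:P} holds at $s$ because $x_s+\Delta k_s=m_s-k_{s-}$.
It holds on $(s,s')$ because there $k$ is continuous and $x_t\in\Dom$. Hence
$(x,k)$ is elementary, with nodes $s+jh$.

Finally, $x_t+k_t-m_s$ vanishes at $t=s$ and equals $(1-\theta)(z_j-z_{j-1})$ on
$(s,s')$. Its norm is at most $\varepsilon$, and the estimate follows.
\end{proof}

The interior of the domain enters only in the next lemma. By
Proposition~\ref{prop:mono}-$(jj)$ we can fix a closed ball $B\subset\Dom$, with
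centre $a$ and radius $2\rho>0$, and a number $\mu\ge0$ such that
\begin{equation}\label{eq:ball}
\langle\beta,w-\alpha\rangle\le\mu\,|w-\alpha|,
\qquad\forall\,w\in B,\quad\forall\,(\alpha,\beta)\in\Gr .
\end{equation}

\begin{lemma}[Variation]\label{lem:var}
Let $(x,k)$ be elementary, and let $c$ be a right continuous step function with
$\|x+k-a-c\|_T\le\rho$. Then
\[
\var{k}{T}\le M_T(c):=\frac1{2\rho}\big(\rho+|c_0|+\var{c}{T}+2\mu T\big)^2 .
\]
\end{lemma}

\begin{proof}
Add the jump times of $c$ to the nodes of $(x,k)$, and put
\[
q=k-c,\qquad\Psi_t=\big(\rho^2+|q_t|^2+2\rho\,\var{k}{t}\big)^{1/2}.
\]
By hypothesis, the point $w=x_t+q_t+\rho e$ lies in $B$ whenever $t\le T$ and
$|e|\le1$.

Between nodes, choose $e$ with $\langle\dot k_t,e\rangle=|\dot k_t|$. Applying
\eqref{eq:ball} to $(\alpha,\beta)=(x_t,\dot k_t)$, we get
\[
\Psi_t\dot\Psi_t=\langle\dot k_t,q_t\rangle+\rho|\dot k_t|
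=\langle\dot k_t,w-x_t\rangle\le\mu(|q_t|+\rho)\le2\mu\Psi_t ,
\]
so $\dot\Psi_t\le2\mu$.

At a node $t\in(0,T]$, choose $e$ with $\langle\Delta k_t,e\rangle=|\Delta k_t|$.
Since $\Pi(w)=w$, rule \eqref{eq:P} gives $|w-x_t|\le|w-x_t-\Delta k_t|$, that is,
$|q_t+\rho e|\le|q_t-\Delta k_t+\rho e|$. Squaring, we find
\[
|q_t|^2+2\rho|\Delta k_t|\le|q_t-\Delta k_t|^2=|q_{t-}-\Delta c_t|^2 .
\]
Therefore $\Psi_t^2\le\Psi_{t-}^2+2|q_{t-}||\Delta c_t|+|\Delta c_t|^2$, and so
$\Psi_t\le\Psi_{t-}+|\Delta c_t|$.

As $\Psi$ is right continuous and $\Psi_0\le\rho+|c_0|$, the two estimates give
$\Psi_T\le\rho+|c_0|+\var{c}{T}+2\mu T$. It remains to note that
$2\rho\,\var{k}{T}\le\Psi_T^2$.
\end{proof}

We can now prove the theorem of \cite{MRST}.

\begin{theorem}\label{thm:main}
If \eqref{eq:ass} holds, then equation \eqref{eq:main} has exactly one solution
$(x,k)$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Convergence.} By Lemma~\ref{lem:dense} there are elementary pairs
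$(x^n,k^n)$, $n\ge1$, whose inputs $m^n$ satisfy
$\sup_t|m^n_t-m_t|\le\rho/(2n)$. Fix a right continuous step function $c$ with
$\sup_t|m_t-a-c_t|\le\rho/2$. Lemmas~\ref{lem:var} and~\ref{lem:comp} give, for
all $n$, $p$ and $T$,
\[
\var{k^n}{T}\le M_T(c),\qquad\|k^n-k^p\|_T^2\le4M_T(c)\,\|m^n-m^p\|_T .
\]
Thus $k^n$ converges locally uniformly to a c\`adl\`ag function $k$ with $k_0=0$.
Each finite sum in the definition of the variation passes to the limit, so
$\var{k}{T}\le M_T(c)$. Moreover, $x^n=m^n-k^n$ converges locally uniformly to
$x:=m-k$.\smallskip

\noindent\textbf{Step 2. The limit is a solution.} Since
$\Delta k^n_t\to\Delta k_t$ and $\Pi$ is continuous, $(x,k)$ satisfies
\eqref{eq:P}. Let $(\alpha,\beta)\in\Gr$ and $\ell_t=\beta t$. The pair
$(\alpha,\ell)$ is elementary, so $E(x^n-\alpha,k^n-\ell)$ is nondecreasing by
Lemma~\ref{lem:comp}. By \eqref{eq:E1} and Proposition~\ref{prop:BV}-$(jj)$, these
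functions converge pointwise to $E(x-\alpha,k-\ell)$, which is therefore
nondecreasing.

The jumps of a nondecreasing c\`adl\`ag function on $(s,t]$ add up to at most its
increment there, so its continuous part is nondecreasing too. By \eqref{eq:E2},
the continuous part of $E(x-\alpha,k-\ell)$ is
\[
t\mapsto\int_0^t\langle x_r-\alpha,\,dk^c_r-\beta\,dr\rangle .
\]
This proves \eqref{eq:A}.\smallskip

\noindent\textbf{Step 3. Uniqueness.} If $(\hat x,\hat k)$ is any solution, then
Lemma~\ref{lem:comp} gives, for all $T$,
\[
\|\hat k-k^n\|_T^2\le2\,\|m-m^n\|_T\,\big(\var{\hat k}{T}+M_T(c)\big)
\longrightarrow0 .
\]
Hence $\hat k=k$ and $\hat x=m-k=x$.
\end{proof}

\begin{remark}
In Step 2 the jumps must be discarded after the limit is taken, since the
continuous part of $k^n$ need not converge to $k^c$. For example, let $A$ be the
normal cone of $[0,\infty)\subset\mathbb R$ and let $m_t=-t$. Then each $k^n$ built
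in Lemma~\ref{lem:dense} is a pure jump function, while $k_t=-t$.
\end{remark}

\begin{remark}
The same lemmas give continuous dependence in the uniform norm (compare
\cite[Theorem 24-(I)]{MRST}). Let $(x,k)$ and $(\hat x,\hat k)$ be the solutions
with inputs $m$ and $\hat m$. Suppose that $\|m-a-c\|_T<\rho$ and
$\|\hat m-a-c\|_T<\rho$ for some right continuous step function $c$. Then
\[
\var{k}{T}\le M_T(c)\qquad\text{and}\qquad
\|k-\hat k\|_T^2\le4M_T(c)\,\|m-\hat m\|_T .
\]
Indeed, by Lemmas~\ref{lem:var} and~\ref{lem:comp}, these inequalities hold for
the elementary approximations of Step 1 when $n$ is large, and they pass to the
limit.
\end{remark}

\section{Annexes}

\subsection{Maximal monotone operators}\label{sec:mono}

The operator $A$ is \emph{monotone} if
$\langle\beta-\hat\beta,\alpha-\hat\alpha\rangle\ge0$ for all
$(\alpha,\beta),(\hat\alpha,\hat\beta)\in\Gr$. It is \emph{maximal monotone} if, in
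addition, it has no proper monotone extension. Minty's theorem (\cite{Mi}; see also
\cite[Chapter II]{Br}) states that, for maximal monotone $A$ and $h>0$, the
resolvent $J_h=(I+hA)^{-1}$ is a single-valued nonexpansive map defined on all of
$\HH$.

The next two facts are well known. The second is a weak form of local boundedness
\cite{Ro}.

\begin{proposition}\label{prop:mono}
Let $A$ be maximal monotone.
\begin{enumerate}
\item[$(j)$] If $z\in\cDom$, then $J_hz\to z$ as $h\searrow0$.
\item[$(jj)$] If $\mathrm{Int}(\Dom)\ne\emptyset$, then \eqref{eq:ball} holds for
some $\mu\ge0$ and some closed ball $B\subset\Dom$ of positive radius.
\end{enumerate}
\end{proposition}

\begin{proof}
$(j)$ For $(\alpha,\beta)\in\Gr$ we have $\alpha=J_h(\alpha+h\beta)$, and hence
$|J_hz-z|\le2|z-\alpha|+h|\beta|$. Let $h\searrow0$, and then let $\alpha\to z$.

$(jj)$ For $\mu\in\mathbb N$, let $F_\mu$ be the closed set of all $w\in\HH$ such
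that $\langle\beta,w-\alpha\rangle\le\mu|w-\alpha|$ for every
$(\alpha,\beta)\in\Gr$. If $v\in A(w)$ and $\mu\ge|v|$, then $w\in F_\mu$ by
monotonicity. So the sets $F_\mu$ cover the nonempty open set
$\mathrm{Int}(\Dom)$. By Baire's theorem, some $F_\mu\cap\mathrm{Int}(\Dom)$
contains a ball.
\end{proof}

\subsection{C\`adl\`ag functions and functions of bounded variation}

For c\`adl\`ag $m$ and $\varepsilon>0$, a partition with
$|m_t-m_s|\le\varepsilon$ on each $[s,s')$ is obtained by starting at $0$ and
setting
\[
s'=\min\big(s+1,\ \inf\{t>s:|m_t-m_s|>\varepsilon\}\big).
\]
Right continuity gives $s'>s$, and the existence of left limits prevents the nodes
from accumulating. In particular, $m$ is a uniform limit of right continuous step
functions.

For regulated $f$ and $k\in\mathcal V$, the Lebesgue--Stieltjes integral satisfies
$|\int_0^t\langle f_r,dk_r\rangle|\le\|f\|_t\,\var{k}{t}$. We also use integration
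by parts and the simplest form of Helly's convergence theorem.

\begin{proposition}\label{prop:BV}
Let $k,k^n\in\mathcal V$, let $f,f^n$ be regulated, and let $t\ge0$.
\begin{enumerate}
\item[$(j)$] $\displaystyle\int_0^t\langle k_r,dk_r\rangle
=\frac12|k_t|^2+\frac12\sum_{r\le t}|\Delta k_r|^2$.
\item[$(jj)$] If $\|f^n-f\|_t+\|k^n-k\|_t\to0$ and $M:=\sup_n\var{k^n}{t}<\infty$,
then
\[
\int_0^t\langle f^n_r,dk^n_r\rangle\longrightarrow\int_0^t\langle f_r,dk_r\rangle .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
$(j)$ With $t_i=it/N$, we have
$|k_t|^2=\sum_{i=1}^N\langle k_{t_i}+k_{t_{i-1}},k_{t_i}-k_{t_{i-1}}\rangle$. As
$N\to\infty$, dominated convergence gives
$|k_t|^2=\int_0^t\langle k_r+k_{r-},dk_r\rangle$. Now substitute
$k_{r-}=k_r-\Delta k_r$.

$(jj)$ If $g$ is a step function, then $\int_0^t\langle g_r,dk^n_r-dk_r\rangle$ is
a finite sum of scalar products of fixed vectors with values and left limits of
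$k^n-k$. It therefore tends to $0$, and so
\[
\limsup_{n\to\infty}\Big|\int_0^t\langle f^n_r,dk^n_r\rangle
-\int_0^t\langle f_r,dk_r\rangle\Big|\le\|f-g\|_t\,\big(M+\var{k}{t}\big).
\]
Since $f$ is regulated, the right-hand side can be made arbitrarily small.
\end{proof}

\end{document}
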